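\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\May}{\mathtt{May}}
\newcommand{\Refs}{\mathrm{Refs}}

\begin{document}

\title[Optimal Fault-Recovering Actor Termination Detection]{An Optimal Algorithm for Fault-Recovering\\ Actor Termination Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An actor can be garbage collected once it has \emph{terminated}, meaning that it is idle and can never be woken. Plyukhin and Agha showed how to detect termination from uncoordinated local snapshots, but their liveness theorem requires a system without faults. Its successor CRGC recovers from a crash after every surviving node has excluded the crashed one. We give a test on arbitrary sets of snapshots that tolerates crashes, message loss, reordering and false suspicions. It accepts only terminated actors (safety) and, under fairness assumptions, eventually accepts all of them (liveness). It is also \emph{optimal in every execution}: if it rejects an actor, then no safe algorithm could accept that actor, even given the full histories behind the snapshots. Once references to the failed nodes have been discarded, recovery need not wait for nodes that had no dealings with them. The test takes almost linear time when a bounded number of nodes are suspected. Finally, we show that efficient optimality does not extend to actors that consult a perfect failure detector. There the optimal test is coNP-complete. With $k$ reported crashes it can be run in $k!$ times polynomial time, and the exponent $k\log k$ is tight under the Exponential Time Hypothesis.
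\end{abstract}

\maketitle

\section{Introduction}

Actors~\cite{Agh86} are processes that communicate by asynchronous messages, create other actors, and pass addresses to one another. A long-running actor system has to reclaim the actors that will never work again. Plyukhin and Agha's Deferred Reference Listing (DRL)~\cite{PA22} finds them by letting actors send snapshots to an \emph{aggregator} at times of their own choosing. Its main theorems state that a \emph{finalized} set of snapshots describes terminated actors, and that each terminated actor eventually belongs to such a set.

The second theorem fails in the presence of faults. A lost message, or an address held by a crashed actor, keeps an actor from being collected forever. The CRGC collector of Plyukhin, Agha and Montesi~\cite{PAM25} recovers from both kinds of fault. However, it discounts the addresses held on a failed node only when that node has been shunned by all surviving nodes. One slow node can therefore delay recovery everywhere, even if it has nothing to do with the garbage or with the failure. Moreover, a liveness theorem does not say whether a collector waits longer than it must.

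We ask for a safe and live test with three further properties:
\begin{enumerate}
\item (\emph{Optimality}) It should accept an actor as soon as the available information implies that the actor has terminated.
\item (\emph{Locality}) It should not wait for unrelated parts of the system, even after a crash.
\item (\emph{Efficiency}) It should cost little more than a graph search.
\end{enumerate}

Our technique works as follows. Each process on the route of a message counts the addresses that the message carries. From any set of snapshots, the aggregator derives facts of the form ``$B$ may yet be busy while holding the address of $C$''. An actor that is the subject of no such fact is \emph{sealed}. We prove that sealed actors have terminated (Theorem~\ref{thm:safety}) and that terminated actors are eventually sealed (Theorem~\ref{thm:liveness}). Our main result is a converse to safety that holds for each individual set of snapshots. If an actor is not sealed, then it is busy at the end of some execution with exactly the same observed events (Theorem~\ref{thm:optimal}). Consequently, a safe asynchronous collector can collect an actor only when its causal past already passes our test, whatever control messages it uses (Corollary~\ref{cor:any}). We also identify a local set of processes whose snapshots suffice after a crash (Theorem~\ref{thm:local}).

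None of these results requires suspicions to be accurate or agreed upon. One would also like an efficient optimal test for systems whose actors receive accurate crash notifications. Our test remains safe and live there, but the notifications can reveal more garbage. We determine the optimal test for that setting as well, and show that it cannot run in polynomial time unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:failstop}).

Section~\ref{sec:prelim} explains the difficulty that crashes create, and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:model} specifies the model. Section~\ref{sec:route} proves a property of message counts called the \emph{Route Lemma}. Section~\ref{sec:detect} defines sealed actors and proves the main theorems, and Section~\ref{sec:algo} shows how to compute them. Section~\ref{sec:perfect} treats perfect failure detectors, and Section~\ref{sec:conclusion} concludes.

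\section{Preliminaries}\label{sec:prelim}

An actor is \emph{busy} or \emph{idle}, and it \emph{holds} a set of addresses. A busy actor can spawn actors and can send any addresses it holds to any actor whose address it holds. An idle actor becomes busy only by receiving a message. As in~\cite{PA22}, we do not inspect application code, so a busy actor must be assumed capable of any of these actions.

Actors live on \emph{nodes}. For us a node is only a unit of failure, so a system without faults can be regarded as one node. In an asynchronous system, a crashed node looks like a slow node and a lost message looks like a late one. To recover from either fault, a node must be able to refuse messages for which it is no longer willing to wait. We leave the choice of when to do so entirely to the runtime.

A refusal by one node is not enough. Suppose that a busy actor $X$ holds the addresses of idle actors $A$ and $Y$, all on different nodes. The node of $X$ falls silent, and the node of $A$ stops listening to it. It is still possible that $X$ sent the address of $A$ to $Y$, and that $Y$ will wake $A$. The aggregator must therefore work out where the addresses held by $X$ could have gone. It has to do so from snapshots that may be missing, stale or mutually inconsistent.

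\section{Related Work}\label{sec:related}

\subsection*{Uncoordinated Snapshots}
Message counting is a classical way to detect global termination~\cite{Mat87}. Lai and Yang~\cite{LY87}, Marzullo and Sabel~\cite{MS91}, and Schiper and Sandoz~\cite{SS94} identified stable properties that can be evaluated on uncoordinated snapshots. For actors, MAC~\cite{CD13} detects terminated cycles under causal delivery, and DRL~\cite{PA22} removes the ordering assumption. We keep the architecture of DRL but use different metadata and a different test.

\subsection*{Fault Recovery}
The closest work is Plyukhin's thesis~\cite{Ply24} and CRGC~\cite{PAM25}. We take three ideas from them: replacing reference tokens and release messages by counts, counting messages where they enter a node, and letting a node shun another. Our contributions relative to that work are optimality and recovery without a system-wide exclusion. CRGC also supports monitoring signals, which we do not model. Refusing old messages by timestamp goes back at least to~\cite{SDP92}, and watermarks are suggested in~\cite{PA22}. Permanently breaking the references to an unreachable node is the policy of the E language~\cite{MTS05}.

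Algorithms for \emph{global} termination under crashes include~\cite{LW95,MFVP08,FKT26}. They rely on a perfect failure detector, which is necessary in their setting~\cite{MFVP08}. We avoid that requirement as CRGC does: a false suspicion really cuts a link, and termination is judged in the resulting system.

\subsection*{Optimal Protocols}
Optimality in every execution was studied for simultaneous actions by Moses and Tuttle~\cite{MT88}. They also found that changing the failure model can make an optimal protocol NP-hard. The causal-past argument in Corollary~\ref{cor:any} follows Chandy and Misra~\cite{CM86}. We are not aware of an earlier optimality theorem of this kind for actor garbage collection.

\subsection*{Propagation of Addresses}
Our inference rules resemble those of take-grant systems~\cite{LS77} and pointer analysis. We evaluate them by unification, in the manner of Steensgaard~\cite{Ste96}. To account for cut links we use the $h$-index partition of Eppstein and Spiro~\cite{ES12}.

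\section{A Semantic Model with Faults}\label{sec:model}

\subsection{Overview}
There are finitely many nodes, written $M,N$. We identify actors $A,B,C$ with their addresses. The $j$th child of $A$ has address $A.j$ and lives on the node of $A$. An address thus reveals an actor's node and ancestors. Remote spawning can be expressed by sending a request to an actor on the other node.

For distinct nodes $M,N$ there is a \emph{gateway} $G(M,N)$ on $M$, which handles the traffic to and from $N$. A gateway has a \emph{watermark} $w\in\mathbb N\cup\{\infty\}$. It \emph{admits} $e\in\mathbb N$ if $w\le e$, and it is \emph{closed} if $w=\infty$. A \emph{process} is an actor or a gateway.

A message $(e,A,B,R)$ has a \emph{stamp} $e\in\mathbb N$, a sender $A$, a target $B$, and a finite set $R$ of addresses that it \emph{carries}. By convention $B\in R$. A stamp might be a coarse reading of a local clock, but we assume nothing about how it is chosen. The \emph{route} of the message is $A,B$ if the two actors share a node. If $A$ is on $M$ and $B$ is on $N\ne M$, the route is
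\[
A,\quad G(M,N),\quad G(N,M),\quad B.
\]
We write a route as $P_0,\dots,P_\ell$. The processes that have yet to handle a message are \emph{ahead} of it. In proofs, we distinguish messages by sender and serial number.

\subsection{Initial Configuration}
The initial configuration is arbitrary and is known to the aggregator. It has finitely many actors, each busy or idle. Each holds its own address and possibly those of other initial actors. There are no messages, and all watermarks are $0$. The environment of an open system can be represented by a node with a busy actor, from which no snapshots ever arrive.

\subsection{Events}
Processes perform the following events.
\begin{itemize}
\item \textsc{Spawn}. A busy actor creates its next child and obtains the child's address. The child is busy and holds only its own address.
\item \textsc{Send}. A busy actor $A$ that holds all of $R$ sends $(e,A,B,R)$, with any stamp $e$.
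\item \textsc{Forward}. A gateway that is next on the route of a message, and admits its stamp, passes the message on.
\item \textsc{Receive}. An idle actor that is next on the route of a message consumes it, becomes busy, and obtains the addresses it carries.
\item \textsc{Idle}. A busy actor becomes idle.
\item \textsc{Drop}. An actor, busy or idle, discards an address other than its own.
\item \textsc{Raise}. A gateway increases its watermark.
\end{itemize}
There are also two \emph{faults}, which belong to no process. After $\textsc{Lose}(m)$, the message $m$ cannot be forwarded or received. After $\textsc{Crash}(N)$, the processes on $N$ perform no events. Messages may overtake one another at every step, and gateways may close whether or not anything has crashed.

An \emph{execution} is a sequence of events and faults starting from the initial configuration. It is finite unless stated otherwise, and \emph{time} means position in it. The \emph{history} of a process is the sequence of its own events. An actor is \emph{terminated} in a configuration if it is idle and no continuation makes it busy.

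\subsection{Message Counts and Snapshots}
A \emph{ticket} is a tuple $\tau=(e,A,B,C)$. A \emph{$\tau$-message} is a message $(e,A,B,R)$ with $C\in R$. All $\tau$-messages have the same route $P_0,\dots,P_\ell$. Each $P_i$ counts the $\tau$-messages it has handled at position $i$.

A process may take a snapshot at any time. A gateway records its watermark and its nonzero counts. An actor records whether it is busy, the addresses it holds, the list of its children, and its nonzero counts. There are no control messages other than snapshots.

Let $Q$ be a set of snapshots from an execution $\pi$, at most one per process. An event is \emph{observed} if its process has a snapshot in $Q$ that was taken after the event. We write $Q(P)$ for the snapshot of $P$. If $P$ has none, then $Q(P)$ is its initial state, or its state at birth. A process is \emph{free} once it exists and has performed all its observed events. Thus $Q(P)$ is always the state of $P$ at the moment it becomes free. We write $n_i(\tau)$ for the count of $\tau$ at position $i$ in $Q(P_i)$.

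Let $U$ consist of the initial actors, the addresses occurring in snapshots in $Q$, and all their ancestors. Every actor in $U$ exists at the end of $\pi$. For $B\in U$, put
\[
\Refs(B)=\{C: C\text{ is held in }Q(B)\}\cup\{C\in U: C\text{ is a child of }B\text{ not listed in }Q(B)\}.
\]
Distinct nodes $M,N$ are \emph{cut} if $G(M,N)$ or $G(N,M)$ is closed in $Q$. Two actors are \emph{linked} if their nodes are not cut. In particular, actors on one node are linked.

\section{Route Lemma}\label{sec:route}

The counts along a route are recorded at unrelated times. A message sent after the sender's snapshot can therefore cancel the count of an earlier message that is still in transit. We show that this can only hide messages that the sender could have sent again.

\begin{defi}
A ticket $\tau$ with stamp $e$ is \emph{outstanding} in $Q$ if, for some $i<\ell$, we have $n_i(\tau)>n_\ell(\tau)$ and every gateway after $P_i$ on the route admits $e$ in $Q$.
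\end{defi}

An outstanding ticket has a nonzero count in $Q$, so its addresses belong to $U$.

\begin{lem}[Route Lemma]\label{lem:route}
Let $\tau=(e,A,B,C)$, and suppose that $B$ receives a $\tau$-message in an unobserved event. Then at least one of the following holds:
\begin{enumerate}
\item $\tau$ is outstanding;
\item $A$ and $B$ are linked, and $A$ sent a $\tau$-message in an earlier unobserved event.
\end{enumerate}
\end{lem}
\begin{proof}
Write $n_j=n_j(\tau)$, and let $c_j$ be the true count at position $j$ just after the receipt. Messages move along the route in order and the receipt is unobserved, so
\[
c_0\ge c_1\ge\dots\ge c_\ell>n_\ell.
\]
If $c_j>n_j$, then $P_j$ has already handled a $\tau$-message at position $j$ in an unobserved event. If this $P_j$ is a gateway, it admits $e$ in $Q$, because watermarks never decrease.

Hence (2) holds if $c_j>n_j$ for all $j$. Otherwise let $i$ be the largest index with $c_i\le n_i$. Then $i<\ell$ and $n_i\ge c_i\ge c_\ell>n_\ell$. All gateways after $P_i$ admit $e$ in $Q$, so (1) holds.
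\end{proof}

\section{Termination Detection}\label{sec:detect}

\subsection{Sealed actors}
We read $\May(B,C)$ as saying that, after its snapshot, $B$ may be busy while holding $C$. We call $B$ the \emph{subject} of this fact.

\begin{defi}
For actors in $U$, the relation $Q\vdash\May(B,C)$ is generated by four rules.
\begin{enumerate}
\item[(R1)] If $B$ is busy in $Q(B)$, then $\May(B,B)$.
\item[(R2)] If $(e,A,B,C)$ is outstanding, then $\May(B,B)$ and $\May(B,C)$.
\item[(R3)] If $\May(B,B)$ and $C\in\Refs(B)$, then $\May(B,C)$.
\item[(R4)] If $\May(A,B)$ and $\May(A,C)$, and $A$ and $B$ are linked, then $\May(B,C)$.
\end{enumerate}
An actor $A$ is \emph{sealed} in $Q$ if $A\in U$ and $Q\nvdash\May(A,A)$.
\end{defi}

The actors in a rule need not be distinct. For example, (R4) with $C=B$ says that $A$ can wake $B$.

\begin{thm}[Safety]\label{thm:safety}
Let $Q$ be any set of snapshots from $\pi$. Every actor sealed in $Q$ is terminated at the end of $\pi$.
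\end{thm}
\begin{proof}
For an actor $B$, let $\bar B$ be $B$ itself if $B\in U$, and its nearest ancestor in $U$ otherwise. The actors $B$ and $\bar B$ share a node. Fix any extension of $\pi$. We prove by induction on time that every free actor $B$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $B\in U$, $B$ is idle, and every address it holds is held in $Q(B)$;
\item[(b)] $Q\vdash\May(\bar B,\bar C)$ for every address $C$ that $B$ holds, including $C=B$.
\end{enumerate}
In particular, free busy actors satisfy (b).

\emph{An actor $B$ becomes free.} If $B\in U$, its state is $Q(B)$. It satisfies (a) if it is idle, and it satisfies (b) by (R1) and (R3) if it is busy. If $B\notin U$, it has no snapshot, so it has just been spawned by some $A$. This event is unobserved, since otherwise $Q(A)$ would list $B$. Hence $A$ is free and busy. As $\bar B=\bar A$ and $B$ holds only itself, (b) for $A$ gives (b) for $B$.

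\emph{A free actor $A$ spawns $B$.} Since $A$ satisfies (b), we only need $\May(\bar A,\bar B)$. If $B\notin U$, then $\bar B=\bar A$. If $B\in U$, then $A\in U$ and $B\in\Refs(A)$, so (R3) applies.

\emph{A free actor $B$ receives $(e,A,B,R)$.} Let $C\in R$ and apply the Route Lemma to $(e,A,B,C)$. In case (1), rule (R2) gives $\May(\bar B,\bar C)$. In case (2), at an earlier time $A$ was free and busy and held both $B$ and $C$. So $\May(\bar A,\bar B)$ and $\May(\bar A,\bar C)$ are derivable, and (R4) gives $\May(\bar B,\bar C)$. Taking $C=B$ yields $\May(\bar B,\bar B)$. The addresses that $B$ held before are covered by (b), or by (a) and (R3). Thus $B$ now satisfies (b).

All other events of free actors preserve (a) and (b). A sealed actor cannot satisfy (b), and it is free at the end of $\pi$. It is therefore idle from then on in every extension.
\end{proof}

\subsection{Optimality}
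To prove a converse, we turn derivations into executions. Let $V$ be a set of nodes. Write $Q\vdash_V\May(B,C)$ if the fact has a derivation in which every subject lives on $V$. Call a message \emph{deliverable on $V$} if it is neither lost nor received, all processes ahead of it are on $V$, and all gateways ahead of it admit its stamp.

\begin{lem}\label{lem:realize}
Let $\kappa$ be a configuration in which all actors of $U$ exist and no node of $V$ has crashed. Suppose that in $\kappa$:
\begin{enumerate}
\item[(S1)] every gateway on $V$ has the same watermark as in $Q$;
\item[(S2)] every $B\in U$ on $V$ holds all of $\Refs(B)$, and is busy if it is busy in $Q(B)$;
\item[(S3)] for every outstanding $\tau=(e,A,B,C)$ with $B$ on $V$, either $B$ is busy and holds $C$, or some $\tau$-message is deliverable on $V$.
\end{enumerate}
If $Q\vdash_V\May(B,C)$, then a continuation from $\kappa$ without faults or \textsc{Raise} events ends with $B$ busy and holding $C$.
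\end{lem}
\begin{proof}
To \emph{deliver} a deliverable message, forward it through the remaining gateways, let its target become idle if necessary, and let the target receive it. After a send or a delivery, every actor that was busy is still busy and has lost no address. These operations therefore preserve (S1)--(S3).

Call $\May(B,C)$ \emph{realized} if $B$ is busy and holds $C$. We realize the facts of the derivation in order. By the previous paragraph, they stay realized. The conclusions of (R1) and (R3) need no action, by (S2). For (R2), use (S3) and deliver a message if necessary. For (R4), the actor $A$ is already busy and holds $B$ and $C$. Both $A$ and $B$ are on $V$ and they are linked, so by (S1) the gateways between them have finite watermarks. Let $A$ send $(e,A,B,\{B,C\})$ with a large enough $e$, and deliver it.
\end{proof}

\begin{thm}[Optimality]\label{thm:optimal}
Let $Q$ be any set of snapshots from $\pi$, and let $A$ be an actor of $\pi$ that is not sealed in $Q$. There is an execution $\pi'$ without faults such that:
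\begin{enumerate}
\item the history of each process in $\pi'$ begins with its observed events in $\pi$, and the observed events occur in the same global order as in $\pi$;
\item $A$ is busy at the end of $\pi'$.
\end{enumerate}
In particular, $Q$ is also a set of snapshots from $\pi'$. If $\pi$ consists only of observed events, then $\pi'$ extends $\pi$.
\end{thm}
\begin{proof}
Delete from $\pi$ all faults and all unobserved \textsc{Drop} and \textsc{Raise} events. The result is an execution. Indeed, each observed event finds its process in the same state as before, and each remaining unobserved event finds it with at least the same addresses and with a watermark no higher. Next, whenever the last remaining event of an actor is an unobserved \textsc{Idle}, delete that event. No later event depends on it. Let $\kappa$ be the final configuration.

Every actor that was busy at some time when it was free is busy in $\kappa$. Every actor holds in $\kappa$ all the addresses that it held at any time when it was free. If $A\notin U$, then $A$ was free and busy at birth, and we are done. Otherwise $Q\vdash\May(A,A)$, and it suffices to verify the hypotheses of Lemma~\ref{lem:realize} with $V$ the set of all nodes.

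Condition (S1) holds because only observed \textsc{Raise} events remain. For (S2), note that a child of $B$ in $U$ that is not listed in $Q(B)$ was spawned while $B$ was free, so $B$ still holds it.

For (S3), let $\tau$ be outstanding, with target $B$, carried address $C$, and witnessing index $i$. Let $c_j$ be its true counts in $\kappa$. If $c_\ell>n_\ell(\tau)$, then $B$ received a $\tau$-message while free, so it is busy and holds $C$. Otherwise
\[
c_\ell=n_\ell(\tau)<n_i(\tau)\le c_i,
\]
so some $\tau$-message has passed $P_i$ and has not been received. It is not lost, and the gateways ahead of it admit its stamp by (S1). It is therefore deliverable.
\end{proof}

Together, Theorems~\ref{thm:safety} and~\ref{thm:optimal} say that an actor is sealed \emph{if and only if} it has terminated in every execution that agrees with the observed events. An aggregator would gain nothing from complete histories, message contents, vector clocks, or even the true order of the observed events.

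\begin{cor}[Monotonicity]\label{cor:mono}
Let $Q,Q'$ be sets of snapshots from one execution, and suppose that every event observed in $Q$ is observed in $Q'$. Then every actor sealed in $Q$ is sealed in $Q'$.
\end{cor}
\begin{proof}
Otherwise Theorem~\ref{thm:optimal}, applied to $Q'$, gives an execution that ends with the actor busy. Since $Q$ is a set of snapshots from that execution, this contradicts Theorem~\ref{thm:safety}.
\end{proof}

Optimality extends to algorithms that do not use snapshots. By an \emph{asynchronous collector} we mean any protocol that runs alongside the system. It may attach data to messages, exchange messages of its own, and raise watermarks in steps of its own. It cannot disable an event of the model, observe a fault directly, or rely on the speed of any step. It is \emph{safe} if it only declares terminated actors.

\begin{cor}\label{cor:any}
Suppose that a safe asynchronous collector declares $A$ terminated in a step $d$. Let $Q$ be the set of snapshots that observes exactly the events in the causal past of $d$. Then $A$ is sealed in $Q$.
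\end{cor}
\begin{proof}
The causal past of $d$, followed by $d$, is itself a run of the collector in which $A$ is declared. Its underlying execution consists only of observed events. If $A$ were not sealed, Theorem~\ref{thm:optimal} would extend this execution to one in which $A$ is busy.
\end{proof}

\subsection{Liveness and locality}
Fix a set $F$ of nodes from which no snapshots are expected. Processes not on $F$ are \emph{outside}. A message to an outside actor is \emph{unsettled} if it has been sent, has not been received, and every outside gateway ahead of it admits its stamp. A lost message thus remains unsettled until a watermark passes its stamp. A message that has ceased to be unsettled never becomes unsettled again.

An actor is \emph{exposed} if an actor on $F$ held its address initially, or if a message carrying its address has been sent to an actor on $F$. A \emph{neighbour} of $F$ is a node not in $F$ that hosts an exposed actor.

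\begin{defi}
The set $F$ is \emph{quarantined} at time $t$ if one of the following holds at $t$.
\begin{enumerate}
\item[(Q1)] $G(M,N)$ is closed for every $M\notin F$ and $N\in F$.
\item[(Q2)] $G(M,N)$ is closed for every neighbour $M$ and every $N\in F$. Moreover, no outside actor holds an address on $F$, and no unsettled message carries one.
\end{enumerate}
The gateways that the chosen condition requires to be closed are the \emph{guards}.
\end{defi}

Condition (Q1) corresponds to the system-wide exclusion used by CRGC. Condition (Q2) is the local alternative. A runtime works towards it by discarding the addresses on nodes it has given up, which are useless if those nodes have crashed. The empty set is always quarantined.

A process is \emph{involved} with a set of addresses by time $t$ if it has held one of them by then, or lies on the route of a message sent by then that carries one of them.

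\begin{lem}\label{lem:isolate}
Let $F$ be quarantined at $t$, and let $V$ be its complement. Let $Q$ consist of snapshots of outside processes, all taken at $t$. Suppose it includes the guards and all outside processes involved by time $t$ with the addresses on $F$.
\begin{enumerate}
\item Let $\tau$ be outstanding with an outside target, and suppose $Q$ includes all outside processes on its route. Then some $\tau$-message is unsettled at $t$ and has only outside processes ahead of it.
\item If $Q\vdash\May(B,C)$ and $B$ is outside, then $Q\vdash_V\May(B,C)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $i$ witness that $\tau$ is outstanding. Since $n_i(\tau)>0$, the process $P_i$ has a snapshot and so is outside. Every later process on the route shares a node with $P_i$ or with the target, so it is outside too. The counts and watermarks of $P_i,\dots,P_\ell$ in $Q$ are therefore their true values at $t$. Hence some $\tau$-message has passed $P_i$, has not been received, and is admitted by the gateways ahead of it.

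(2) Only (R4) changes the subject. It suffices to show that (R4) is never applied with $A$ on $F$ and $B$ outside. Under (Q1), such actors are not linked. Under (Q2), we show by induction that every derivable $\May(B,C)$ satisfies:
\begin{itemize}
\item if $B$ is outside, then $C$ is outside;
\item if $B$ is on $F$, then $C$ is on $F$ or is exposed at $t$.
\end{itemize}
Both are trivial when $B$ and $C$ share a node. This covers (R1), the first conclusion of (R2), and the children in (R3).

Consider (R2). If $B$ is on $F$, a message carrying $C$ was sent to $B$ by time $t$, so $C$ is exposed. If $B$ is outside and $C$ is on $F$, the whole route is involved with $C$. Part (1) then gives an unsettled message carrying $C$, contrary to (Q2).

Consider (R3), with $C$ held in $Q(B)$. If $B$ is on $F$, then $Q(B)$ is its first state, so $C=B$ or $C$ is exposed. If $B$ is outside and $C$ is on $F$, then $B$ is involved with $C$. Thus $Q(B)$ is its state at $t$, again contrary to (Q2).

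Consider (R4). If $A$ is outside, then so are $B$ and $C$. If $A$ is on $F$, then each of $B,C$ is on $F$ or exposed. The guards ensure that $A$ is not linked to any exposed outside actor, so $B$ is on $F$. This completes the induction and proves the claim about (R4).
\end{proof}

The aggregator keeps the most recent snapshot it has received from each process. In the next theorem, a finite execution may be padded with steps that do nothing.

\begin{thm}[Liveness]\label{thm:liveness}
Consider an infinite execution, and let $F$ be the set of nodes that crash. Suppose that:
\begin{enumerate}
\item[(L1)] every event of an outside process is eventually observed by the aggregator;
\item[(L2)] no message stays unsettled forever;
\item[(L3)] $F$ is quarantined from some time on.
\end{enumerate}
Then every outside actor that terminates is eventually sealed, and remains sealed.
\end{thm}
\begin{proof}
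Choose a time $t_0$, after all crashes, at which the actor $A$ is terminated. Choose $t\ge t_0$ such that $F$ is quarantined at $t$ and no message sent by $t_0$ is unsettled at $t$. Let $Q$ consist of the states of all outside processes at $t$.

Delete the \textsc{Lose} events between $t_0$ and $t$, and let $\kappa$ be the configuration reached in place of the one at $t$. It is reachable from the configuration at $t_0$, so $A$ is terminated in $\kappa$. Let $V$ be the complement of $F$. Conditions (S1) and (S2) hold in $\kappa$ because $Q$ records the current states on $V$. For (S3), Lemma~\ref{lem:isolate}(1) gives an unsettled message with only outside processes ahead of it. It was sent after $t_0$, so it is not lost in $\kappa$ and is deliverable on $V$.

If $Q\vdash\May(A,A)$, then Lemmas~\ref{lem:isolate}(2) and~\ref{lem:realize} would give a continuation from $\kappa$ that makes $A$ busy. So $A$ is sealed in $Q$. By (L1), the aggregator eventually observes the finitely many events observed in $Q$, and Corollary~\ref{cor:mono} applies from then on.
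\end{proof}

Hypothesis (L2) holds if the outside watermarks tend to infinity and every message to an outside actor with no gateway ahead of it is eventually received. Hypothesis (L3) holds if each surviving node eventually closes its gateway to each crashed node. Suspicions need not be accurate. The next theorem shows that the aggregator does not have to wait until all this has happened.

\begin{thm}[Locality]\label{thm:local}
Let $F$ be any set of nodes, crashed or not, that is quarantined at $t$. Let $S$ be a set of outside actors such that, at $t$:
\begin{enumerate}
\item every actor in $S$ is idle;
\item every outside actor that holds an address in $S$ belongs to $S$;
\item no unsettled message carries an address in $S$.
\end{enumerate}
Suppose that $Q'$ observes all events up to $t$ of the guards and of the outside processes involved by time $t$ with $S$ or with the addresses on $F$. Then every actor in $S$ is sealed in $Q'$, whatever other snapshots $Q'$ contains or lacks.
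\end{thm}
\begin{proof}
By Corollary~\ref{cor:mono}, we may replace $Q'$ by the set $Q$ of the states at $t$ of exactly the listed processes. These include the actors of $S$, which hold their own addresses. Let $V$ be the complement of $F$. By Lemma~\ref{lem:isolate}(2), it suffices to show that $Q\vdash_V\May(B,C)$ implies $C\notin S$. We use induction on the derivation.

For (R1), use (1). For (R2), suppose that $B$ or $C$ is in $S$. Messages with this ticket carry both $B$ and $C$, so their route is involved with $S$. Lemma~\ref{lem:isolate}(1) now contradicts (3).

For (R3), the induction hypothesis gives $B\notin S$. Suppose $C\in S\cap\Refs(B)$. Then $B$ has held $C$ by time $t$, so $Q(B)$ is its state at $t$. In that state $B$ does not hold $C$, by (2), and it lists $C$ if $C$ is its child. This contradicts $C\in\Refs(B)$. For (R4), apply the induction hypothesis to the premise $\May(A,C)$.
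\end{proof}

Without faults or refused messages, and with $F=\emptyset$, the sets $S$ in Theorem~\ref{thm:local} correspond to the closed sets of terminated actors in~\cite{PA22}. The snapshots of former holders take the place of DRL's release messages.

After a crash, the neighbours cannot be left out in general. Let $X$ be a busy initial actor on $N$ that holds idle actors $A,Y_1,\dots,Y_r$. These live on distinct further nodes $M_0,M_1,\dots,M_r$ and hold only themselves. If $N$ crashes at once, then $A$ is terminated. Suppose that no link between surviving nodes is cut. If some $M_i$ with $i\ge1$ is not cut from $N$ in $Q$, then (R4) gives $\May(Y_i,A)$ and then $\May(A,A)$. If $M_0$ is not cut from $N$, it gives $\May(A,A)$ directly. By Corollary~\ref{cor:any}, every safe asynchronous collector must hear from all of $M_0,\dots,M_r$ before it collects $A$. By Theorem~\ref{thm:local}, these nodes suffice, however many unrelated nodes the system has.

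\section{Computing the Sealed Actors}\label{sec:algo}

There can be quadratically many derivable facts, but we need not list them. Let $s$ be $|U|$ plus the total number of entries in the snapshots and in the initial actor states. We count a table lookup, including finding the node or parent of an address, as one step.

The \emph{cut graph} joins the pairs of nodes that are cut in $Q$. Let $h\ge0$ be the least integer such that at most $h$ nodes have degree greater than $h$. If every cut involves one of $k$ suspected nodes, then all other nodes have degree at most $k$, so $h\le k$. Also $h=O(\sqrt s)$, since by minimality at least $h$ nodes have degree at least $h$.

\begin{thm}\label{thm:algo}
The sealed actors can be computed in time $O(s(h+\alpha(s)))$, where $\alpha$ is the inverse Ackermann function. If no link is cut, time $O(s)$ suffices.
\end{thm}
\begin{proof}
In time $O(s)$, form a graph on $U$ with an edge $(B,C)$ whenever $C\in\Refs(B)$ or some ticket $(e,A,B,C)$ is outstanding. We maintain a set $W\subseteq U$, partitioned into classes. An edge $(B,C)$ is \emph{enabled} if $B\in W$ and some member of the class of $B$ is linked to $C$. The algorithm is:
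\begin{enumerate}
\item Put into $W$, as singleton classes, the actors that are busy in $Q$ and the targets of outstanding tickets.
\item While there is an unprocessed enabled edge $(B,C)$, add $C$ to $W$ as a singleton if it is absent, and merge the classes of $B$ and $C$.
\item Return $U\setminus W$.
\end{enumerate}

\emph{Correctness.} For a class $K$, let $R(K)$ consist of $K$ and the heads of all edges with tail in $K$. We claim that $K$ is connected under the relation ``linked'', and that $Q\vdash\May(A,D)$ for all $A\in K$ and $D\in R(K)$. After step (1), this follows from (R1)--(R3).

Suppose that $(B,C)$ is processed, where $A,B\in K$ and $A$ is linked to $C$. Since $C\in R(K)$, rule (R4) gives $\May(C,D)$ for all $D\in R(K)$, and in particular $\May(C,C)$. So the class $K'$ of $C$ satisfies the claim even if it is new. Thus $\May(C,D)$ holds for all $D\in R(K)\cup R(K')$, a set that contains $K\cup K'$. Since $K\cup K'$ is connected, (R4) passes these facts from $C$ to all its members. This proves the claim, so no actor in $W$ is sealed.

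At the end, consider the facts $\May(A,D)$ with $A\in K$ and $D\in R(K)$ for some class $K$. They include the conclusions of (R1) and (R2) and are closed under (R3). They are closed under (R4) as well: if $A\in K$ is linked to $B\in R(K)$, then $B\in K$, since all enabled edges have been processed. So every actor in $U\setminus W$ is sealed.

\emph{Running time.} We keep the classes in a union--find structure~\cite{Tar75} and the enabled edges in a queue. An enabled edge stays enabled, so it enters the queue once. Call a node \emph{heavy} if its degree in the cut graph exceeds $h$, and \emph{light} otherwise. An edge is tested when its tail enters $W$. If it is not enabled, it waits in its tail's class. A class stores:
\begin{itemize}
\item for each heavy node, whether it is cut from all nodes of the class, and a list of waiting edges with head on that node;
\item one list of waiting edges with head on a light node;
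\item a \emph{sample} consisting of all its nodes, or of $h+1$ of them if it has more.
\end{itemize}
Creating or merging the heavy-node data and the samples takes $O(h+1)$ time. This includes splicing newly enabled lists into the queue.

Suppose that $K$ merges with $K'$ and has a waiting edge with head on a light node $M$. All nodes of $K$ are cut from $M$. There are thus at most $h$ of them, and the sample of $K$ is complete. We test the edge against the nodes that are in the sample of $K'$ but not in that of $K$, stopping at the first one not cut from $M$. If the sample of $K'$ is complete, this decides whether the edge is enabled. If it is incomplete, one of its $h+1$ nodes is not cut from $M$, and the test finds such a node. We treat $K'$ symmetrically, and we do not traverse a list when there is no node to test it against.

Each failed test of an edge uses a new neighbour of $M$ in the cut graph. Hence each edge is tested at most $h+1$ times in total, which gives the bound. With no cuts, every edge with tail in $W$ is enabled, so $W$ can be found by a graph search.
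\end{proof}

Thus the test always takes $O(s^{3/2})$ time. Removing the dependence on $h$ would give an almost quadratic algorithm for finding triangles in dense graphs.

\begin{prop}
Deciding whether an $n$-vertex graph has a triangle reduces in time $O(n^2)$ to computing the sealed actors of an instance with $s=O(n^2)$.
\end{prop}
\begin{proof}
Take a node $H$, and nodes $M_v,N_v$ for each vertex $v$. Cut $H$ from every $N_w$, and cut $M_v$ from $N_w$ unless $vw$ is an edge. For each vertex $u$, place a busy initial actor $A_u$ on $H$. For each neighbour $v$ of $u$, it holds idle actors $B_{uv}$ on $M_v$ and $C_{uv}$ on $N_v$, which hold only themselves. The algorithm above merges $A_u$ with all the $B_{uv}$. After that, the edge $(A_u,C_{uw})$ is enabled exactly when $w$ is adjacent to some neighbour of $u$. So some $C_{uw}$ is unsealed if and only if the graph has a triangle.
\end{proof}

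\section{Perfect Failure Detectors}\label{sec:perfect}

So far a closed gateway has been no evidence of a crash. We now add an event $\textsc{Notify}(P,N)$ of a process $P$. It can occur only after $N$ has crashed, and its only effect is to appear in the history of $P$. An execution is \emph{fail-stop} if each $G(M,N)$ closes only after being notified about $N$. Erasing the notifications shows that Theorems~\ref{thm:safety}, \ref{thm:liveness} and~\ref{thm:local} apply to these executions.

\begin{rem}
Suppose that only gateways are notified, each about its peer and atomically with closing. Then our test is still optimal with respect to the observed histories. Indeed, a closed gateway performs no further events. The closings in the execution $\pi'$ of Theorem~\ref{thm:optimal} can therefore be moved to the end and interleaved with the crashes of $\pi$ in their original order. This gives a fail-stop execution with the same observed histories in which $A$ is busy.
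\end{rem}

Notifying \emph{actors} changes the problem. Whatever an actor does after learning that $N$ has crashed comes too late to affect $N$. The possible flow of addresses then depends on the unknown order of the crashes.

Let $\pi$ be a fail-stop execution, whose histories represent everything that a collector knows. A fail-stop execution is \emph{compatible} with $\pi$ if the history of every process in it extends the history in $\pi$. The problem \textsc{Certain Termination} takes an initial configuration, $\pi$, and an actor $A$ of $\pi$. It asks whether $A$ is terminated at the end of every compatible execution. Equivalently, it asks whether no compatible execution ends with $A$ busy. Let $k$ be the number of nodes about which a notification occurs in $\pi$, and let $L$ be the input length.

\begin{thm}\label{thm:failstop}
\textsc{Certain Termination} is coNP-complete and can be decided in time $k!\,L^{O(1)}$. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be decided in time $2^{o(k\log k)}L^{O(1)}$.
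\end{thm}

\subsection{Upper bound}
In this subsection, the observed events are the process events of $\pi$. For an actor $B$, let $\bar B$ be $B$ if it exists in $\pi$, and its nearest ancestor that exists in $\pi$ otherwise.

Fix an order $N_1,\dots,N_k$ of the reported nodes. The \emph{greedy execution} for this order has phases $0,\dots,k$, and $N_j$ crashes between phases $j-1$ and $j$. It has no other faults. In each phase, the processes on surviving nodes take the following steps for as long as possible.
\begin{itemize}
\item A process that is not free performs its next observed event, if it is enabled.
\item A free gateway forwards a message.
\item A free actor receives a message, first becoming idle if necessary.
\item A free busy actor $B$ that holds $C$ and $D$ sends $(e,B,C,\{C,D\})$, where $e$ exceeds every finite watermark in $\pi$. This is done once for each triple $(B,C,D)$.
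\end{itemize}
This is a fail-stop execution, and it can be constructed in polynomial time. Say that it \emph{succeeds} if it performs all observed events and ends with $A$ busy.

\begin{lem}\label{lem:greedy}
Some compatible execution ends with $A$ busy if and only if the greedy execution succeeds for some order.
\end{lem}
\begin{proof}
A successful greedy execution is compatible with $\pi$. Conversely, let $\pi'$ be compatible and end with $A$ busy. All $k$ reported nodes crash in $\pi'$, and we take the order in which they do so. Consider a prefix of $\pi'$ that contains $j$ of these crashes. We claim that the greedy execution satisfies the following at the end of phase $j$.
\begin{enumerate}
\item It has performed all observed events of the prefix.
\item If $B$ is free and busy and holds $C$ at some point of the prefix, then $\bar B$ is free and busy and holds $\bar C$.
\item Each message sent in an observed event of the prefix has advanced at least as far along its route as in the prefix. For any other message of the prefix, from $B$ to $C$ and carrying $D$, the greedy message for $(\bar B,\bar C,\bar D)$ has advanced at least as far.
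\end{enumerate}
Later greedy steps preserve these properties. We use induction on the prefix. A process that acts after exactly $j$ of the crashes is on a node that survives phase $j$.

Suppose that the next event is observed. By (1), the earlier events of its process have been performed, as has the event that spawned the process, if any. These determine the state of the process. If the event handles a message, the message has reached the process by (3), and the process cannot have handled it in any other event. If the event is a notification, its node is among $N_1,\dots,N_j$. So the event is performed by the end of phase $j$. An actor of $\pi$ becomes free in the same state in both executions, which gives (2).

Suppose that the next event is unobserved. For a \textsc{Spawn}, the child has the same image under $B\mapsto\bar B$ as its parent. For a \textsc{Send}, property (2) shows that the required greedy messages are sent. For a \textsc{Forward}, the gateway is free in the greedy execution by (1), and its watermark there is no larger than in $\pi'$. It therefore admits both the original stamp and the greedy stamps, and it forwards the corresponding messages.

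For a \textsc{Receive} by $B$, the actor $\bar B$ is free by (1) or (2). By (3), it receives the corresponding messages, and it does so while free. It is then busy and holds the images of the addresses received. Any other address of $B$ was held when $B$ became free, or was obtained later while $B$ was busy. In both cases $\bar B$ holds its image, since free actors drop nothing in the greedy execution. The remaining events and the faults impose no new requirement.

Applying the claim to all of $\pi'$ shows that the greedy execution succeeds.
\end{proof}

An order is thus a certificate for a negative answer. This proves membership in coNP and the bound $k!\,L^{O(1)}$.

\subsection{Lower bound}
An \emph{order formula} over a finite set $\mathcal N$ is a conjunction of clauses $\gamma_1,\dots,\gamma_r$. Each clause is a disjunction of atoms $N<N'$ with distinct $N,N'\in\mathcal N$. The formula is \emph{satisfiable} if some linear order on $\mathcal N$ makes it true.

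\begin{lem}\label{lem:order}
From an order formula over $\mathcal N$ one can construct in polynomial time an instance with $k=|\mathcal N|+1$, in which some compatible execution ends with $A$ busy if and only if the formula is satisfiable.
\end{lem}
\begin{proof}
The nodes are the elements of $\mathcal N$ and three more, $H$, $H'$ and $T$. Place busy actors $C_0,\dots,C_r$ on $H$, an idle actor $D$ on $H'$, and an idle actor $A$ on $T$. The actor $C_0$ holds $A$, and $C_r$ holds $D$. For each occurrence of an atom $N<N'$ in $\gamma_j$, add two actors:
\begin{itemize}
\item an idle actor $Y$ on $N'$ that holds $C_{j-1}$ and $C_j$;
\item a busy actor $Z$ on $H$ that holds $Y$.
\end{itemize}
In $\pi$, the nodes of $\mathcal N$ crash, and each $Z$ is notified about the node $N$ of its atom. Then $H$ crashes. Finally, for each $N\in\mathcal N\cup\{H\}$, the gateway $G(T,N)$ is notified about $N$ and closes.

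Suppose that some order satisfies the formula, and crash the nodes of $\mathcal N$ in that order. Just after $N$ crashes, notify the actors $Z$ of the atoms $N<N'$. For each such atom that is true, $N'$ is still running. Let $Z$ wake $Y$, let $Y$ send the address of $C_j$ to $C_{j-1}$, and deliver these messages at once. When all of $\mathcal N$ has crashed, each $C_{j-1}$ holds $C_j$. Pass the address of $A$ along $C_0,\dots,C_r,D$, and let $D$ wake $A$. Then crash $H$, and notify and close the gateways. This execution is compatible with $\pi$.

Conversely, take a compatible execution and order $\mathcal N$ by crash time. Suppose that $\gamma_j$ is false in this order. We show that $A$ never becomes busy.

Consider an atom $N<N'$ of $\gamma_j$ and its actors $Y,Z$. Initially only $Z$ and the idle actor $Y$ hold the address of $Y$. So no message is sent to $Y$ before the first event of $Z$, which is its notification about $N$. By then $N'$ has crashed, because the atom is false. Hence $Y$ never becomes busy.

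Call an actor \emph{left} if it is one of $A,C_0,\dots,C_{j-1}$, belongs to a clause before $\gamma_j$, or descends from one of these. Initially, left actors hold only left addresses, and the only other holders of left addresses are the actors $Y$ of $\gamma_j$. Those actors never send, so both properties are preserved by every event. The first message that $A$ receives must therefore come from a left actor on $H$ or on a node of $\mathcal N$. But the histories of the gateways on $T$ for these nodes show that they forward nothing. So $A$ stays idle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failstop}]
The upper bounds follow from Lemma~\ref{lem:greedy}. For coNP-hardness, take a CNF formula, replace $x_i$ by $N_i<N_i'$ and $\neg x_i$ by $N_i'<N_i$, and apply Lemma~\ref{lem:order}.

For the last claim we use $p\times p$ \textsc{Clique}: given a graph on $\{1,\dots,p\}^2$, decide whether it has a clique with exactly one vertex in each row. Lokshtanov, Marx and Saurabh~\cite{LMS18} proved that, under ETH, this problem has no algorithm running in time $2^{o(p\log p)}$. It was used for ordering problems by Kim and Gon\c{c}alves~\cite{KG13}.

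Let $\mathcal N=\{M_0,\dots,M_p,N_1,\dots,N_p\}$. Use unit clauses to require $M_0<\dots<M_p$ and $M_0<N_i<M_p$ for all $i$. An order then selects the vertex $(i,a)$ when $M_{a-1}<N_i<M_a$. For each nonadjacent pair $(i,a),(j,b)$ with $i\ne j$, add the clause
\[
(N_i<M_{a-1})\vee(M_a<N_i)\vee(N_j<M_{b-1})\vee(M_b<N_j).
\]
The formula is satisfiable exactly when the clique exists. Lemma~\ref{lem:order} gives an instance with $k=2p+2$ and $L=p^{O(1)}$, which proves the claim.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have given a termination test for actors that is safe and live under crashes and message loss. It meets the three goals of the introduction:
\begin{enumerate}
\item \emph{It is optimal.} It accepts exactly the actors whose termination follows from the observed events.
\item \emph{It is local.} After a quarantine, it needs only the guards and the processes involved with the garbage or with the failed nodes.
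\item \emph{It is efficient.} It takes time $O(s(k+\alpha(s)))$ when $k$ nodes are suspected, and $O(s^{3/2})$ always.
\end{enumerate}
If actors receive accurate crash notifications, the first and third goals are incompatible unless $\mathrm P=\mathrm{NP}$.

Our optimality concerns when an actor can be collected, and we make no such claim about space. The counts are cumulative and addresses grow with the depth of the spawn tree, so the protocol as specified does not have DRL's memory bound. As in CRGC, a process can send numbered increments and then erase them, provided the aggregator receives them all and applies them in order. It remains to determine how little metadata an optimal test needs. Other directions are to incorporate monitoring signals and nodes that restart, and to evaluate the test in an actor runtime.

\end{document}
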